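\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath}

\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\KK{\mathbb{K}}
\def\Mc{\mathcal{M}}
\def\Pc{\mathcal{P}}
\def\Cc{\mathcal{C}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\title{Quadratic toric ideals of matching polytopes and Pfaffian orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all faces of Birkhoff polytopes whose toric ideals are generated by quadratic binomials.
The perfect matching polytope of a bipartite graph has this property exactly when the graph is Pfaffian and the Heawood graph is not one of its braces.
In that case the toric ideal even has a quadratic Gr\"obner basis.
The same graphs are characterized by the Kempe equivalence of edge colorings of regular multigraphs, and they can be recognized in polynomial time.
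For the full matching polytope of a bipartite graph, we deduce that quadratic generation implies a quadratic Gr\"obner basis.
Finally, we prove a conjecture of Mori, Motomura, Ohsugi and Tsuchiya on wheel graphs.
\end{abstract}

\maketitle

\section{Introduction}
This paper links the equations of matching polytopes with Pfaffian orientations of graphs.
All graphs are finite and simple, while a multigraph may have parallel edges but no loops.
We identify a set of edges of $G$ with its $(0,1)$-vector in $\RR^{E(G)}$.
The convex hull of the matchings of $G$ is the \textit{matching polytope} $\Mc_G$, and that of the perfect matchings is the \textit{perfect matching polytope} $\Pc_G$.
The polytopes $\Pc_G$ with $G$ bipartite are exactly the faces of the \textit{Birkhoff polytopes} $\Pc_{K_{n,n}}$.
For a lattice polytope $\Pc$, we write $\KK[\Pc]$ for its toric ring over a field $\KK$ and $I_\Pc$ for its toric ideal.
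Let $\omega(I_\Pc)$ be the least $r\ge2$ such that $I_\Pc$ is generated in degrees at most $r$.

A conjecture of Diaconis and Eriksson \cite{DE} on Birkhoff polytopes was proved in \cite{YOT} and extended to flow polytopes in \cite{DJ1}. This gives the following bound.

\begin{Theorem}[\cite{YOT,DJ1}]\label{thm:three}
If $G$ is bipartite, then $\omega(I_{\Pc_G})\le3$ and $\omega(I_{\Mc_G})\le3$.
\end{Theorem}

It remains to decide which of the values $2$ and $3$ occurs.
Mori, Motomura, Ohsugi and Tsuchiya \cite{MMOT} translated this question into one about edge colorings, and answered it for $\Mc_G$.
An \textit{odd subdivision} of a graph replaces every edge by a path of odd length.

\begin{Theorem}[{\cite[Theorem 1.4]{MMOT}}]\label{thm:mmot}
For a bipartite graph $G$, one has $\omega(I_{\Mc_G})=2$ if and only if no subgraph of $G$ is an odd subdivision of $K_{2,3}$.
\end{Theorem}

For $\Pc_G$, the answer is known in special cases.
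Building on \cite{HP}, Domokos and Jo\'o \cite{DJ2,DJ3} showed that in dimension at most four $\Pc_{K_{3,3}}$ is the only flow polytope that needs a cubic generator.
On the coloring side, Fisk \cite{Fisk} and belcastro and Haas \cite{BH} proved that all $3$-edge-colorings of a cubic bipartite planar graph are Kempe equivalent, and Ozeki \cite{Oze} studied the projective plane.
Recently, Asratian and Casselgren \cite{AC} extended the planar result to regular bipartite multigraphs of any degree.
By \cite{MMOT}, their theorem says that $\omega(I_{\Pc_G})=2$ for every planar bipartite graph $G$.

We answer the question for all bipartite graphs.
A subgraph $H$ of $G$ is \textit{conformal} if $G-V(H)$ has a perfect matching.
The graph $G$ is \textit{Pfaffian} if it has an orientation in which every conformal even cycle has an odd number of edges in each direction.
Bipartite Pfaffian graphs are the solutions of P\'olya's permanent problem: they are the graphs for which changing some signs in the biadjacency matrix turns the permanent into a determinant.
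The \textit{Heawood graph} is the incidence graph of the Fano plane.
The \textit{braces} of $G$ are the pieces of its tight cut decomposition (see Section \ref{sect:pre}).
Our main result is the following.

\begin{Theorem}\label{thm:main}
Let $G$ be a bipartite graph with a perfect matching. Then the statements below are equivalent{\rm :}
\begin{itemize}
\item[\rm (i)] $\omega(I_{\Pc_G})=2${\rm ;}
\item[\rm (ii)] $\KK[\Pc_G]$ is Koszul{\rm ;}
\item[\rm (iii)] $I_{\Pc_G}$ has an initial ideal generated by squarefree quadratic monomials{\rm ;}
\item[\rm (iv)] for every $k$, any two $k$-edge-colorings of a $k$-regular edge-replication multigraph of $G$ are Kempe equivalent{\rm ;}
\item[\rm (v)] every clique in the $1$-skeleton of $\Pc_G$ is the vertex set of a face{\rm ;}
\item[\rm (vi)] no conformal subgraph of $G$ is an odd subdivision of $K_{3,3}$ or of the Heawood graph{\rm ;}
\item[\rm (vii)] $G$ is Pfaffian, and no brace of $G$ is the Heawood graph.
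\end{itemize}
If they fail, then $\omega(I_{\Pc_G})=3$. The number $\omega(I_{\Pc_G})$ can be computed in polynomial time.
\end{Theorem}

Thus, apart from one sporadic graph, quadratic generation is P\'olya's problem.
Condition (iii) means that $\Pc_G$ has a regular unimodular flag triangulation.
Condition (v) is the clique-face property of \cite{MO}.
The class goes well beyond planar graphs: for instance, it contains any number of cubes glued along a common $4$-cycle.
An earlier link between colorings and Pfaffian graphs is due to Norine and Thomas \cite{NT}, who proved that all $k$-edge-colorings of a $k$-regular Pfaffian multigraph have the same sign.
The sign is invariant under Kempe changes, so (iv) is a stronger conclusion.
For cubic graphs we obtain an exact count.

\begin{Corollary}\label{cor:cubic}
Let $G$ be a connected cubic bipartite Pfaffian graph, and suppose that exactly $h$ of its braces are Heawood graphs.
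Then the $3$-edge-colorings of $G$ form exactly $8^h$ Kempe classes.
\end{Corollary}

The method also strengthens Theorem \ref{thm:mmot}.

\begin{Theorem}\label{thm:full}
If a bipartite graph $G$ contains no odd subdivision of $K_{2,3}$, then $I_{\Mc_G}$ has an initial ideal generated by squarefree quadratic monomials.
\end{Theorem}

Finally, we turn to a non-bipartite family.
The \textit{wheel graph} $W_d$ consists of a cycle of length $d-1$ and one more vertex joined to all the others.
The next statement is \cite[Conjecture 6.7]{MMOT}, where it was checked by computer for $d\le10$.
Colorings of the simple graph $W_d$ were treated in \cite{AC}, whereas the toric ideal involves all of its edge-replication multigraphs.

\begin{Theorem}\label{thm:wheel}
Let $d\ge4$. Then $\omega(I_{\Mc_{W_d}})=2$ if $d$ is even, and $\omega(I_{\Mc_{W_d}})=4$ if $d$ is odd.
\end{Theorem}

The proof of Theorem \ref{thm:main} rests on the structure theorem of Robertson, Seymour and Thomas \cite{RST} and McCuaig \cite{McC}, which builds Pfaffian braces by gluing planar ones along $4$-cycles.
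For planar pieces we use height functions \cite{Pro} and sorting \cite{Stu,LP}.
Gluing along a $4$-cycle is a toric fiber product \cite{Sul,EKS} of codimension two, and such products do not preserve quadratic generation in general.
The new point is an invariant that survives the gluing.
The states of a $4$-cycle form an octahedron, and we keep all triangulations compatible with one particular diagonal of each of these octahedra.

The remaining sections are arranged in the following way.
Section \ref{sect:pre} collects the known results that we use.
Section \ref{sect:sort} introduces sorting weights, which certify quadratic Gr\"obner bases, and Section \ref{sect:glue} constructs them for graphs glued along $4$-cycles.
Theorem \ref{thm:main} and Corollary \ref{cor:cubic} are proved in Section \ref{sect:main}, and Theorem \ref{thm:full} in Section \ref{sect:full}.
Section \ref{sect:wheel} proves Theorem \ref{thm:wheel} by a separate greedy argument.

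\section{Preliminaries}\label{sect:pre}
In this section, we recall the facts on toric ideals and perfect matchings that are needed later.

\subsection{Toric ideals and edge colorings}
Let $\Pc$ be a $(0,1)$-polytope with vertex set $X$.
The ideal $I_\Pc$ lies in a polynomial ring with one variable for each element of $X$, so monomials are multisets of elements of $X$.
It is spanned by the differences of two multisets with the same size and the same sum.
A quadratic Gr\"obner basis of $I_\Pc$ makes $\KK[\Pc]$ Koszul, and Koszulness implies $\omega(I_\Pc)=2$.
If $F$ is a face of $\Pc$, then $\omega(I_F)\le\omega(I_\Pc)$. See \cite{HHO,Stu}.

An \textit{edge-replication multigraph} of $G$ replaces each edge by any number of parallel copies, possibly none.
Edge colorings are always proper.
For two $k$-edge-colorings, $f\sim_r g$ means that $f$ can be turned into $g$ through $k$-edge-colorings, changing at most $r$ color classes at each step.
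The relation $\sim_2$ is \textit{Kempe equivalence}.
Note that it allows us to permute the colors and to exchange the colors of two parallel edges.

\begin{Proposition}[{\cite[Theorem 1.3 and Proposition 6.8]{MMOT}}]\label{prop:color}
One has $\omega(I_{\Mc_G})\le r$ if and only if $f\sim_r g$ for all $k$ and all $k$-edge-colorings $f,g$ of any edge-replication multigraph of $G$.
The same holds for $\Pc_G$ if only $k$-regular edge-replication multigraphs are considered.
\end{Proposition}

\subsection{Braces and Pfaffian graphs}
A connected multigraph is \textit{matching covered} if every edge lies in a perfect matching.
In such a multigraph, the cut between a vertex set $U$ and its complement is \textit{tight} if every perfect matching has exactly one edge in it.
Shrinking either side to a vertex gives the two \textit{contractions} of the cut.
A \textit{brace} is a connected bipartite graph in which every matching of size at most two extends to a perfect matching.

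We use the following facts from \cite{Lov}.
The contractions of a tight cut of a bipartite matching covered multigraph are again bipartite and matching covered.
If we keep contracting tight cuts with at least two vertices on each side, we end with multigraphs whose underlying graphs are braces, and the list of these braces does not depend on the choices made.
For a bipartite graph $G$ with a perfect matching, we delete the edges that lie in no perfect matching and apply this procedure to each component.
The resulting braces are the \textit{braces of $G$}.

\begin{Proposition}[\cite{Lit}]\label{prop:little}
A bipartite graph is Pfaffian if and only if none of its conformal subgraphs is an odd subdivision of $K_{3,3}$.
\end{Proposition}

Suppose that three graphs pairwise intersect in the same $4$-cycle $C$.
A \textit{trisum} of them is obtained from their union by deleting some, possibly none, of the edges of $C$.

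\begin{Proposition}[\cite{RST,McC}]\label{prop:rst}
Every Pfaffian brace other than the Heawood graph is obtained from planar braces by repeated trisums.
Moreover, the braces of a bipartite graph can be found, and tested for being Pfaffian, in polynomial time.
\end{Proposition}

The next fact is standard in matching theory. We include the short proof.

\begin{Lemma}\label{lem:lift}
Let $K$ be a cubic graph.
If a brace of $G$ has a conformal odd subdivision of $K$, then so does $G$.
\end{Lemma}

\begin{proof}
It suffices to treat one tight cut of a bipartite matching covered multigraph $G$.
Let $G_1,G_2$ be its contractions, with shrunk vertices $v_1,v_2$, and let $H$ be a conformal odd subdivision of $K$ in $G_1$.
If $v_1\notin V(H)$, then a perfect matching of $G_1-V(H)$ contains one cut edge, and we extend it by a perfect matching of $G_2$ through that edge.

Otherwise, let $e_1,e_2$ and possibly $e_3$ be the edges of $H$ at $v_1$, and take perfect matchings $M_j\ni e_j$ of $G_2$.
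Let $Z$ be the cycle of $M_1\triangle M_2$ through $v_2$, possibly of length two.
If $v_1$ has degree two in $H$, replace it by the even path $Z-v_2$.
If it has degree three, follow the cycle of $M_1\triangle M_3$ from $v_2$ along $e_3$ until it first meets $Z$ again, say at $y$.
Since $M_1$ matches $V(Z)$ to itself, this path $R$ ends with an edge of $M_3$ and has odd length.
Hence $Z\cup R$ consists of three odd paths from $v_2$ to $y$, starting with $e_1,e_2,e_3$.
Replace $v_1$ by $(Z\cup R)-v_2$.
In both cases we get an odd subdivision of $K$ in $G$, and $M_1$ matches the unused vertices of $G_2$ among themselves.
\end{proof}

\section{Sorting weights}\label{sect:sort}
In this section, we describe a certificate for quadratic Gr\"obner bases that behaves well under gluing.

Let $X\subset\ZZ^N$ be finite and let $w\colon X\to\RR$.
A \textit{fiber} is a nonempty set consisting of all multisets of elements of $X$ with a given size and a given sum.
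A multiset is \textit{locally minimal} if no two of its members can be replaced by two elements of $X$ with the same sum and smaller total weight.
Every fiber contains such a multiset.
We call $w$ a \textit{sorting weight} if every fiber contains only one.
A locally minimal multiset of size two is a \textit{sorted pair}.
These notions are invariant under affine bijections of $X$.

A subset $X'\subset X$ is \textit{closed} if, for all $x,y\in X'$, the sorted pair with sum $x+y$ lies in $X'$.
For example, the elements of $X$ on a face of its convex hull form a closed subset.

\begin{Lemma}\label{lem:gb}
Let $w$ be a sorting weight on $X$.
\begin{itemize}
\item[\rm (a)] If $X$ is the vertex set of a $(0,1)$-polytope $\Pc$, then $I_\Pc$ has an initial ideal generated by squarefree quadratic monomials.
\item[\rm (b)] If $X'\subset X$ is closed, then $w$ restricts to a sorting weight on $X'$, whose sorted pairs are sorted in $X$.
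\end{itemize}
\end{Lemma}

\begin{proof}
(a) Add a constant to make $w$ positive, and refine it to a monomial order.
The locally minimal multiset of a fiber is its unique lightest member, so it is the standard monomial.
Every other monomial is divisible by an unsorted pair, which is an initial monomial.
A pair $\{x,x\}$ is alone in its fiber, so unsorted pairs are squarefree.

(b) A multiset that is locally minimal in $X'$ is locally minimal in $X$.
\end{proof}

For affine maps $\pi_i\colon X_i\to\ZZ^m$ $(i=1,2)$, the \textit{fiber product} is the set of all $(x_1,x_2)\in X_1\times X_2$ with $\pi_1(x_1)=\pi_2(x_2)$.
The following lemma is in the spirit of \cite{Sul,EKS}.

\begin{Lemma}\label{lem:fp}
Let $w_i$ be a sorting weight on $X_i$ for $i=1,2$. Assume the following{\rm :}
\begin{itemize}
\item[$(*)$] if the images of a sorted pair of $X_1$ and a sorted pair of $X_2$ have the same sum, then they are equal as multisets.
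\end{itemize}
Then the fiber product $X$ has a sorting weight whose sorted pairs project to sorted pairs of $X_1$ and of $X_2$.
\end{Lemma}

\begin{proof}
Choose injective functions $\rho_i\colon X_i\to\RR$ and a small $\varepsilon>0$, and set
\[
w(x_1,x_2)=w_1(x_1)+w_2(x_2)-\varepsilon\rho_1(x_1)\rho_2(x_2).
\]
Let $x,y\in X$. For $i=1,2$, take the sorted pair of $X_i$ with sum $x_i+y_i$.
By $(*)$, these two pairs combine into a pair in $X$ with sum $x+y$.
For small $\varepsilon$, it is lighter than $\{x,y\}$ unless both $\{x_1,y_1\}$ and $\{x_2,y_2\}$ are sorted.

Hence a locally minimal multiset $A$ in $X$ projects to locally minimal multisets in $X_1$ and $X_2$, and these depend only on the fiber of $A$.
It remains to see that the way they are paired is determined.
If $x,y\in A$ satisfy $\pi_1(x_1)=\pi_1(y_1)$, then exchanging $x_2$ and $y_2$ changes the weight by
$\varepsilon(\rho_1(x_1)-\rho_1(y_1))(\rho_2(x_2)-\rho_2(y_2))$.
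So over each point of $\ZZ^m$ the two projections are paired in increasing order of $\rho_1$ and $\rho_2$.
\end{proof}

Condition $(*)$ is automatic if $\pi_1(X_1)\cup\pi_2(X_2)$ is affinely independent.
Let $PM(G)$ be the set of perfect matchings of $G$.

\begin{Proposition}\label{prop:braces}
Let $G$ be a bipartite graph with a perfect matching.
If $PM(B)$ has a sorting weight for every brace $B$ of $G$, then so does $PM(G)$.
\end{Proposition}

\begin{proof}
Three operations occur, and each is a fiber product over an affinely independent set.
A disjoint union gives a fiber product over a point.
For a tight cut with contractions $G_1,G_2$, the set $PM(G)$ is the fiber product of $PM(G_1)$ and $PM(G_2)$ over the unit vectors of the cut edges.
Adding an edge $e'$ parallel to $e$ amounts to a fiber product with the triangle $\{\emptyset,\{e\},\{e'\}\}$ over $\{0,1\}$.
Now apply Lemma \ref{lem:fp}.
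\end{proof}

\section{Gluing graphs along $4$-cycles}\label{sect:glue}
In this section, we construct sorting weights for all Pfaffian braces other than the Heawood graph.

Bipartite graphs come with a coloring of the vertices in black and white.
A vertex set is \textit{balanced} if it has equally many vertices of each color.
A $4$-cycle $C$ has six balanced subsets: $\emptyset$, $V(C)$ and the four edges.
Their $(0,1)$-vectors are the vertices of an octahedron, in which antipodal vertices are complementary sets.
Call a pair of balanced subsets \textit{bad} if it consists of two opposite edges of $C$.
Two different pairs of vertices of an octahedron have the same sum only if both pairs are antipodal.
Therefore
\begin{equation}\label{eq:oct}
\text{a pair of balanced subsets of $V(C)$ that is not bad is determined by its sum.}
\end{equation}
Note also that taking complements preserves bad pairs.

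For the induction we leave room for the graphs that will be attached later.
Let $G$ be a bipartite graph and let $\Cc=(C_1,\dots,C_m)$ be a list of $4$-cycles of $G$, with repetitions allowed.
Let $X(G,\Cc)$ be the set of tuples $x=(M;S_1,\dots,S_m)$ such that
\begin{itemize}
\item $M$ is a matching of $G$, and each $S_j$ is a balanced subset of $V(C_j)$;
\item every vertex of $G$ lies in exactly one of $V(M),S_1,\dots,S_m$.
\end{itemize}
We regard these tuples as $(0,1)$-vectors. For the empty list we get $PM(G)$.
We call $(G,\Cc)$ \textit{good} if $X(G,\Cc)$ has a sorting weight such that $\{S_j(x),S_j(y)\}$ is not bad for any sorted pair $\{x,y\}$ and any $j$.

\begin{Lemma}\label{lem:faces}
Let $G$ be drawn on the sphere, and let $\Cc$ consist of distinct $4$-cycles, each bounding a face.
Then $(G,\Cc)$ is good.
\end{Lemma}

\begin{proof}
Put a new vertex $z_j$ in the face bounded by $C_j$ and join it to the four vertices of $C_j$.
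Direct all edges away from black vertices and toward white vertices.
Then $X=X(G,\Cc)$ is the set of $(0,1)$-flows in this plane digraph with net outflow $1$ at black vertices, $-1$ at white vertices and $0$ at each $z_j$.
We may assume $X\ne\emptyset$. Fix $x^0\in X$ and a face $F_0$ of the digraph.

Integer circulations correspond bijectively to integer functions $h$ on the faces with $h(F_0)=0$.
The value of the circulation on an edge is $h$ of its left face minus $h$ of its right face.
Let $h_x$ correspond to $x-x^0$.
The functions $h_x$ with $x\in X$ are then characterized by lower and upper bounds on differences $h(F)-h(F')$.
Define
\[
w(x)=\sum_{\{F,F'\}}\bigl(h_x(F)-h_x(F')\bigr)^2,
\]
where the sum runs over all pairs of faces, adjacent or not.

For $x,y\in X$, let $h^-$ and $h^+$ be the floor and the ceiling of $(h_x+h_y)/2$.
For any $F,F'$, the two integers $h^\pm(F)-h^\pm(F')$ differ by at most one and have the same sum as $h_x(F)-h_x(F')$ and $h_y(F)-h_y(F')$.
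In particular, they lie between the latter two.
So $h^-$ and $h^+$ define elements of $X$ with sum $x+y$.
Their total weight is smaller than that of $x,y$ unless any two values of $h_x-h_y$ differ by at most one.
Since $h_x-h_y$ vanishes at $F_0$, a locally minimal multiset can thus be arranged as $h_1\le\dots\le h_k\le h_1+1$.
Such a chain is determined by its sum. Hence $w$ is a sorting weight.

Finally, let $C_j=(a,b,c,d)$ with $a,c$ black, and suppose that $S_j(x)=\{a,b\}$ and $S_j(y)=\{c,d\}$.
The circulation $x-y$ carries one unit from $z_j$ to $b$ and one unit from $z_j$ to $c$.
These two edges are consecutive around $z_j$, so the values of $h_x-h_y$ on the triangles $z_jab$ and $z_jcd$ differ by two.
Thus $\{x,y\}$ is not sorted.
\end{proof}

The next lemma allows several graphs to be attached along the same cycle. It is the step that leaves the plane.

\begin{Lemma}\label{lem:repeat}
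If $(G,(\Cc,C))$ is good, then $(G,(\Cc,C,C))$ is good.
\end{Lemma}

\begin{proof}
Write $C=(a,b,c,d)$, and let $Z$ be the set of ordered partitions $(T_1,T_2,T_3)$ of $V(C)$ into balanced, possibly empty, sets.
For $s,t\in\{1,2,3\}$, let $p_{st}$ put $a,b$ in $T_s$ and $c,d$ in $T_t$, and let $q_{st}$ put $a,d$ in $T_s$ and $b,c$ in $T_t$.
These are all the elements of $Z$, and $p_{ss}=q_{ss}$.
Give $p_{ss}$ the weight $0$ and all other elements the weight $1$.

A pair in $Z$ induces a bad pair on $T_s$ exactly when it is $\{p_{st},p_{us}\}$ or $\{q_{st},q_{us}\}$ with $t,u\ne s$.
The relations
\[
p_{st}+p_{us}=p_{ss}+p_{ut},\qquad q_{st}+q_{us}=q_{ss}+q_{ut}
\]
lower the weight, so a locally minimal multiset $A$ contains no such pair.
Consider the members $p_{st}$ of $A$ with $s\ne t$.
Among them, no index occurs both as a first and as a second index.
As there are only three indices, they all have the same first index or all have the same second index.
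The linear map
\[
(T_1,T_2,T_3)\longmapsto\bigl([a\in T_s]-[d\in T_s]\bigr)_{s=1,2,3}\in\ZZ^3
\]
sends $p_{st}$ to $\mathbf{e}_s-\mathbf{e}_t$ and every $q_{st}$ to $0$.
Here $[\,\cdot\,]$ is $1$ if the statement holds and $0$ otherwise.
So the sum of $A$ determines how often each index occurs in each position, and hence it determines these members.
Using $b$ in place of $d$, it also determines the members $q_{st}$ with $s\ne t$, and then the members $p_{ss}$.
Thus we have a sorting weight on $Z$ whose sorted pairs induce no bad pair on any $T_s$.

The set $X(G,(\Cc,C,C))$ is the fiber product of $X(G,(\Cc,C))$ and $Z$, where the last set of the former is identified with $T_1\cup T_2=V(C)\setminus T_3$.
Condition $(*)$ holds by \eqref{eq:oct}, and Lemma \ref{lem:fp} gives the required weight.
\end{proof}

We call a bipartite graph $G$ \textit{tame} if $V(G)$ is balanced, $G$ has no subgraph $K_{2,3}$, and $(G,\Cc)$ is good for every list $\Cc$ of $4$-cycles of $G$.
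By Lemma \ref{lem:gb} (b), spanning subgraphs of tame graphs are tame.

\begin{Lemma}\label{lem:glue}
Let $G=G_1\cup G_2$, where $G_1\cap G_2$ is a $4$-cycle $C$.
If $G_1$ and $G_2$ are tame, then $G$ is tame.
\end{Lemma}

\begin{proof}
After exchanging black and white in $G_2$ if necessary, the two colorings agree on $C$. Then $V(G)$ is balanced.

Suppose that a $4$-cycle of $G$ contains vertices $u_i\in V(G_i)\setminus V(C)$ for both $i=1,2$.
They are not adjacent, so they have two common neighbors, and these are opposite vertices of $C$.
Then $C$ and $u_1$ give a $K_{2,3}$ in $G_1$, a contradiction.
Hence every $4$-cycle of $G$ lies in $G_1$ or in $G_2$.
Any two non-adjacent vertices of $K_{2,3}$ lie on a $4$-cycle, so $G$ has no $K_{2,3}$ either.

Now split a given list $\Cc$ into a list $\Cc_1$ in $G_1$ and a list $\Cc_2$ in $G_2$.
Let $X_1=X(G_1,(\Cc_1,C))$, and let $X_2$ be the face of $X(G_2,(\Cc_2,C))$ on which no edge of $C$ is used.
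Take $x\in X(G,\Cc)$.
Its edges in $E(G_2)\setminus E(C)$ and its sets indexed by $\Cc_2$ cover $V(G_2)\setminus V(C)$ together with some $U\subset V(C)$.
All these parts are balanced, and so is $V(G_2)\setminus V(C)$. Hence $U$ is balanced.
These parts together with $V(C)\setminus U$ form an element of $X_2$, and the other parts of $x$ together with $U$ form an element of $X_1$.

This identifies $X(G,\Cc)$ affinely with the fiber product of $X_1$ and $X_2$ in which the last sets are required to be complementary.
Condition $(*)$ holds by \eqref{eq:oct}, and Lemma \ref{lem:fp} shows that $(G,\Cc)$ is good.
\end{proof}

\begin{Lemma}\label{lem:planar}
Let $G$ be drawn on the sphere.
Suppose that $V(G)$ is balanced, and that so is the set of vertices strictly on each side of each $4$-cycle.
Then $G$ is tame.
\end{Lemma}

\begin{proof}
A subgraph $K_{2,3}$ would divide the sphere into three regions, each of which is a side of a $4$-cycle.
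Then $V(G)$ would consist of three balanced sets and five more vertices, which is impossible.

We proceed by induction on $|V(G)|$.
If a $4$-cycle $C$ has vertices on both sides, it splits $G$ into two smaller graphs meeting in $C$.
Each is obtained by removing a balanced set that lies on one side of every remaining $4$-cycle, so each satisfies the hypothesis.
Then Lemma \ref{lem:glue} applies.
Otherwise every $4$-cycle bounds a face, since it has no chords, and Lemmas \ref{lem:faces} and \ref{lem:repeat} apply.
\end{proof}

\begin{Proposition}\label{prop:tame}
Every Pfaffian brace other than the Heawood graph is tame.
\end{Proposition}

\begin{proof}
In a planar brace, two opposite edges of a $4$-cycle extend to a perfect matching, so both sides of the cycle are balanced.
Thus planar braces are tame by Lemma \ref{lem:planar}.
A trisum consists of two gluings as in Lemma \ref{lem:glue}, followed by passing to a spanning subgraph.
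The claim follows from Proposition \ref{prop:rst}.
\end{proof}

\section{The ideal $I_{\Pc_G}$ for a bipartite graph}\label{sect:main}
In this section, we put the pieces together.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The implications (iii) $\Rightarrow$ (ii) $\Rightarrow$ (i) are general facts, and (i) $\Leftrightarrow$ (iv) is Proposition \ref{prop:color}.
The implication (i) $\Rightarrow$ (v) holds for every $(0,1)$-polytope by \cite[Corollary 1.2]{MO}.

We show that each of (i) and (v) implies (vi).
Let $K$ be $K_{3,3}$ or the Heawood graph, and suppose that $H$ is a conformal odd subdivision of $K$ in $G$.
Fix a perfect matching $N$ of $G-V(H)$.
The perfect matchings contained in $E(H)\cup N$ span a face of $\Pc_G$ that is isomorphic to $\Pc_K$.
So it suffices to show that $\Pc_K$ violates both (i) and (v).

The graph $K$ has vertices $u_i,v_i$ $(i\in\ZZ/p\ZZ)$ and is the union of three perfect matchings $M_s=\{u_iv_{i+s}:i\in\ZZ/p\ZZ\}$.
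Here $p=3$ and $s\in\{0,1,2\}$, or $p=7$ and $s\in\{0,1,3\}$.
Since $p$ is prime, any two of the $M_s$ form a Hamilton cycle.
Hence they span an edge of $\Pc_K$, and they form the only pair with their sum.
There is a fourth perfect matching: take $u_0v_1,u_1v_0$ if $p=3$, or $u_0v_1,u_1v_4,u_4v_0$ if $p=7$, and complete it with edges $u_iv_i$.
Its complement is a union of even cycles, so it belongs to a second triple of perfect matchings with sum $E(K)$.
The resulting cubic binomial is not generated by quadratic ones.
Moreover, a face containing the three $M_s$ contains the common barycenter of the two triples, and hence the fourth matching.
So (i) and (v) both fail.

Next, (vi) $\Rightarrow$ (vii) follows from Proposition \ref{prop:little} and Lemma \ref{lem:lift}.
Assume (vii).
By the same two results, every brace of $G$ is Pfaffian.
So every brace $B$ of $G$ is tame by Proposition \ref{prop:tame}, and in particular $PM(B)$ has a sorting weight.
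Proposition \ref{prop:braces} and Lemma \ref{lem:gb} (a) give (iii).

If the conditions fail, then $\omega(I_{\Pc_G})=3$ by Theorem \ref{thm:three}.
Finally, (vii) says that every brace of $G$ is Pfaffian and is not the Heawood graph.
Indeed, the proof of (iii) used only this.
It can be tested in polynomial time by Proposition \ref{prop:rst}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cubic}]
A tight cut of a cubic bipartite multigraph has one edge of each color in every $3$-edge-coloring, so its contractions are cubic.
Up to permuting colors, a coloring is the same as a pair of colorings of the two contractions.
A change of two color classes restricts to such a change in each contraction.
Conversely, take a change of two color classes in one contraction.
After transposing these two colors in that contraction if necessary, it keeps the colors on the cut, and it extends without altering the other side.
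Hence the number of Kempe classes is multiplicative over tight cuts (cf.\ \cite{BH}).

Every brace of $G$ is Pfaffian.
By Theorem \ref{thm:main}, those other than the Heawood graph contribute the factor $1$.
The Heawood graph has $24$ perfect matchings, and all of its $2$-factors are Hamilton cycles (see \cite{FJLS}).
So it has $8$ colorings up to permuting colors, and no two of them are Kempe equivalent.
\end{proof}

\section{The ideal $I_{\Mc_G}$ for a bipartite graph}\label{sect:full}
In this section, we derive Theorem \ref{thm:full} from the results of Section \ref{sect:glue}.
The class of \textit{square trees} is the smallest class of graphs that contains the $4$-cycle and is closed under gluing two members along an edge.

\begin{Lemma}\label{lem:square}
A bipartite graph $G$ containing no odd subdivision of $K_{2,3}$ is a subgraph of a square tree.
\end{Lemma}

\begin{proof}
The hypothesis says that no two vertices of the same color are joined by three internally disjoint paths.
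In particular, $G$ contains no subdivision of $K_4$.
We use induction on $|V(G)|$. After adding bridges, we may assume that $G$ is connected.
A vertex, an edge and an even cycle are subgraphs of square trees.

If $G$ has a cut vertex $v$, then by induction it lies in the union of two square trees that meet only in $v$.
Choose a neighbor of $v$ in each of them, and join both neighbors to a new vertex. The result is a square tree.

Otherwise $G$ is $2$-connected and not a cycle.
Then some vertices $a,b$ are joined by three internally disjoint paths, and these paths are odd.
Their interiors lie in different components of $G-\{a,b\}$, because there is no subdivision of $K_4$.
At least two of the interiors are nonempty.
For a component $K$ of $G-\{a,b\}$, let $G_K$ be the subgraph induced on $V(K)\cup\{a,b\}$ with the edge $ab$ added.
It is smaller than $G$, and $G$ contains an odd subdivision of it.
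So each $G_K$ lies in a square tree, and we glue these along $ab$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:full}]
If $G$ is a subgraph of $Q$, then $\Mc_G$ is a face of $\Mc_Q$.
By Lemmas \ref{lem:gb} and \ref{lem:square}, it suffices to find a sorting weight on the matchings of a square tree $Q$.

Let $Q'$ consist of two copies of $Q$ and an edge $vv'$ joining each vertex to its copy.
An edge $e=ab$ of $Q$ gives the $4$-cycle $C_e=(a,b,b',a')$ of $Q'$.
The graph $Q'$ is obtained by gluing cubes along such cycles, so it is tame by Lemmas \ref{lem:planar} and \ref{lem:glue}.
Hence $(Q',\Cc)$ is good for the list $\Cc=(C_e)_{e\in E(Q)}$.

To a matching $N$ of $Q$ we assign $\xi(N)\in X(Q',\Cc)$ as follows.
We put $S_e=V(C_e)$ for $e\in N$ and $S_e=\emptyset$ for $e\notin N$, and we let $M$ consist of the edges $vv'$ with $v\notin V(N)$.
The map $\xi$ is affine and injective.
Let $\{x,y\}$ be the sorted pair with sum $\xi(N_1)+\xi(N_2)$.
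The matchings of $x$ and $y$ use only edges $vv'$.
For each $e$, the sets $S_e(x)$ and $S_e(y)$ are both empty, both equal to $V(C_e)$, or complementary.
They do not form a bad pair, so each of them is $\emptyset$ or $V(C_e)$.
Thus $x$ and $y$ lie in the image of $\xi$.
The image is therefore closed, and Lemma \ref{lem:gb} (b) applies.
\end{proof}

\section{The ideal $I_{\Mc_G}$ for a wheel graph}\label{sect:wheel}
In this section, we prove Theorem \ref{thm:wheel} by bringing every edge coloring into a normal form.

Put $n=d-1$.
Let $v_i$ be the vertices of the rim of $W_d$ and $e_i=v_iv_{i+1}$ its edges, with $i\in\ZZ$ read modulo $n$.
Fix $k$ and an edge-replication multigraph $H$ of $W_d$ with $a_i$ copies of $e_i$.
All spokes have different colors.
After permuting colors, we may therefore restrict to the $k$-edge-colorings in which the spokes at $v_i$ carry a fixed color set $T_i$.
The colors in no $T_i$ are called \textit{free}.
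Up to exchanging parallel edges, a coloring is given by the sets $R_i$ of colors on the copies of $e_i$.
Here $|R_i|=a_i$, and $R_{i-1},R_i,T_i$ are pairwise disjoint.
A color outside these three sets is \textit{missing} at $v_i$.

For $c\in T_p$, let $\delta_i(c)\in\{1,\dots,n\}$ be congruent to $p-i$ modulo $n$.
The \textit{cost} of $c$ on $e_i$ is
\[
\lambda_i(c)=\frac{(-1)^{\delta_i(c)+1}}{\delta_i(c)}.
\]
For a free color, put $\delta_i(c)=\infty$ and $\lambda_i(c)=0$.
A coloring is \textit{greedy} if there are no $i$, $c\in R_i$ and $c'$ missing at $v_i$ with $\lambda_i(c')<\lambda_i(c)$.
Equivalently, each $R_i$ consists of $a_i$ cheapest colors outside $R_{i-1}\cup T_i$.

\begin{Lemma}\label{lem:greedy}
Every coloring can be made greedy by repeatedly interchanging two colors along a path in the rim that starts at a vertex where one of them is missing.
\end{Lemma}

\begin{proof}
Let $i,c,c'$ violate the condition, and put $\delta=\min\{\delta_i(c),\delta_i(c')\}$.
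The two costs are different, and the one belonging to $\delta$ has the larger absolute value.
So $\delta$ is odd if it is attained by $c$, and even if it is attained by $c'$.

The path with colors $c,c'$ starting at $v_i$ runs along $e_i,e_{i+1},\dots$ with colors $c,c',\dots$.
There is no spoke of either color before $v_{i+\delta}$.
The $\delta$th edge of the path would have the same color as a spoke at its end $v_{i+\delta}$.
Hence the path has fewer than $\delta$ edges and stays in the rim.
From one of its edges to the next, the order of the two costs is reversed.
So every edge of the path carries the more expensive of the two colors, and the interchange lowers the total cost of the coloring.
\end{proof}

For $m\ge0$, let $A_i^m$ (resp.\ $B_i^m$) be the set of colors $c$ for which $\delta_i(c)$ is even (resp.\ odd) and at most $m$.
For a coloring, put
\[
\alpha_i^m=|R_i\cap A_i^m|,\qquad \beta_i^m=|R_i\cap B_i^m|.
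\]
These numbers do not depend on $m$ once $m\ge n$, and then we write $\alpha_i$ and $\beta_i$.

\begin{Lemma}\label{lem:unique}
Let $f$ and $g$ be greedy colorings.
\begin{itemize}
\item[\rm (a)] If they have the same $(\alpha_n,\beta_n)$, then $f\sim_2g$.
\item[\rm (b)] Otherwise, $n$ is even and $H$ has exactly $kn/2$ edges.
\end{itemize}
\end{Lemma}

\begin{proof}
On $e_i$, the colors in $A_i^m$ are cheaper than all others, and those in $B_i^m$ are more expensive than all others.
Outside $T_i$ we have $\delta_{i-1}=\delta_i+1$, and $R_{i-1}\cap T_i=\emptyset$.
Hence a greedy coloring satisfies
\begin{align}
\alpha_i^m&=\min\bigl\{a_i,\ |A_i^m\setminus T_i|-\beta_{i-1}^{m+1}\bigr\},\label{eq:alpha}\\
\beta_i^m&=\max\bigl\{0,\ a_{i-1}+a_i-k+|B_i^m\cup T_i|-\alpha_{i-1}^{m+1}\bigr\}.\label{eq:beta}
\end{align}
The second term is attained in \eqref{eq:alpha} exactly when no color in $A_i^m$ is missing at $v_i$.
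It is attained in \eqref{eq:beta} exactly when no color outside $B_i^m$ is missing at $v_i$.

(a) For $m=n$, the recursions show that $f$ and $g$ have the same $\alpha_i,\beta_i$ for all $i$.
By descending induction on $m$, they have the same $\alpha_i^m,\beta_i^m$ for all $i$ and $m$.
So they have the same numbers $|R_i\cap T_p|$.
After exchanging parallel edges, the colors in $T_p$ occupy the same edges in $f$ and $g$ for every $p$, and so do the free colors.
The rim edges of each of these classes form an edge-replication multigraph of a cycle, and those of the class $T_p$ avoid $v_p$.
The matching polytope of a cycle is the stable set polytope of a cycle, and its toric ideal is generated by quadratic binomials \cite{EN}.
So Proposition \ref{prop:color} applies to each class separately, and $f\sim_2g$.

(b) Choose $j_0\in\{0,1\}$, and for $j\in\ZZ$ let $\gamma_j=\alpha_j$ if $j\equiv j_0\pmod2$ and $\gamma_j=\beta_j$ otherwise.
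For a suitable $j_0$, the sequences $\gamma$ of $f$ and $g$ are different.
By \eqref{eq:alpha} and \eqref{eq:beta}, the absolute value of their difference is nonincreasing in $j$.
It is also periodic, so it is a positive constant.
This forces the second term to be attained at every step, for both colorings.
Consequently, in both colorings,
\begin{itemize}
\item a color $c\in T_p$ is missing at $v_j$ only if $\delta_j(c)$ is odd;
\item a free color is missing at $v_j$ only if $j\equiv j_0\pmod 2$, where $j\in\ZZ$ is arbitrary.
\end{itemize}

For any color $c$, consecutive members of the periodic set $J_c=\{j\in\ZZ:c\notin R_{j-1}\cup R_j\}$ differ by odd numbers.
If $c$ is free, then $J_c$ must be empty, so $n$ is even and $c$ is a perfect matching of the rim.
If $c\in T_p$, then $J_c$ contains $p-n$, $p$ and at most one integer between them.
There is no such integer if $n$ is odd, and there is exactly one if $n$ is even.

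For odd $n$, it follows that there are no free colors and that each color class is the unique perfect matching through its spoke.
Then $f$ and $g$ have the same sets $R_i$, a contradiction.
So $n$ is even, and each color class has $n/2$ edges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wheel}]
If $n$ is odd, or if $H$ does not have $kn/2$ edges, then any two colorings are Kempe equivalent by Lemmas \ref{lem:greedy} and \ref{lem:unique}.
By Proposition \ref{prop:color}, this settles the case of even $d$.
For odd $d$, the inequality $\omega(I_{\Mc_{W_d}})\ge4$ is shown in \cite[Section 6]{MMOT}.
It remains to prove $f\sim_4g$ for any two colorings when $n$ is even and $H$ has $kn/2$ edges.

In this case every color class of every coloring has $n/2$ edges.
So a free color is one of the two perfect matchings of the rim.
A color in $T_p$ is missing at exactly one vertex $v_q$ of the rim, the difference $p-q$ is odd, and the color class is determined by $p$ and $q$.
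Taking $1\le p,q\le n$, the class contains $e_n$ if and only if $\max\{p,q\}$ is odd.
The number of colors missing at $v_q$ is $t_q=k-a_{q-1}-a_q-|T_q|$.

Divide the colors into three groups: those in $T_p$ with $p$ even, those in $T_p$ with $p$ odd, and the free ones.
A \textit{state} of the first (resp.\ second) group assigns an odd (resp.\ even) $q$ to each of its colors, using each $q$ exactly $t_q$ times.
A state of the third group assigns a perfect matching of the rim to each of its colors.
The \textit{count} of a state is the number of its colors that use $e_n$.
Three states form a coloring of $H$ if and only if their counts add up to $a_n$, because the numbers $t_q$ then force the right multiplicities on the other edges.
The first two counts are $\alpha_n$ and $\beta_n$.

An interchange in Lemma \ref{lem:greedy} makes $c$ missing at $v_i$ in place of $c'$.
So $c$ and $c'$ belong to the same group, and the counts do not change.
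By Lemma \ref{lem:unique} (a), colorings with the same three counts are therefore Kempe equivalent.

A \textit{step} exchanges the values $q$ of two colors in the first or in the second group, or switches the matching of one free color.
Steps connect all states of a group.
A step changes the count by at most one.
Indeed, a color of the first group uses $e_n$ exactly when $q>p$, and for $p\le p'$ the number $[q>p]-[q>p']$ is always $0$ or $1$. The second group is symmetric.

Now suppose that $f$ and $g$ have different counts.
Then one group has a smaller count in $f$ than in $g$, and another has a larger one.
The former has a state with the same count as in $f$ from which a step raises the count by one.
The latter has a state with the same count as in $f$ from which a step lowers it by one.
Passing to these two states gives a coloring that is Kempe equivalent to $f$.
Performing both steps at once changes at most four color classes and brings the counts closer to those of $g$.
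Repeating this, we obtain $f\sim_4g$.
\end{proof}

\end{document}
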